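\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{COR}{Corollary}[section]
\newtheorem{PRO}{Proposition}
\newtheorem{CLA}{Claim}[section]
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\smallskip}

\begin{document}

\title{A short proof of the minimum degree condition for\\ spanning generalized Halin graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract}.}
A generalized Halin graph is the union of a tree without vertices of degree 2 and a cycle that visits exactly the leaves of the tree, in any order. Chen, Shan and Yang proved that every sufficiently large 3-connected graph of order $n$ and minimum degree at least $(2n+3)/5$ has a spanning subgraph of this kind, and that the degree bound is sharp. Their proof rests on the Regularity Lemma and the Blow-up Lemma. We give a short proof that uses neither. The cycle is found first, and the tree is then supplied by Hall's theorem. The argument works for all $n\ge 10^{12}$, and it also yields a wheel-minor of order greater than $4n/5$.

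\section{Introduction}

A spanning tree is a \emph{homeomorphically irreducible spanning tree} (HIST) if none of its vertices has degree 2. Halin~\cite{Halin} studied the plane graphs that arise when a cycle is drawn around such a tree through its leaves; they are now called \emph{Halin graphs}. If the cycle may visit the leaves in any order, the result is a \emph{generalized Halin graph}. Albertson, Berman, Hutchinson and Thomassen~\cite{ABHT} showed that minimum degree $4\sqrt{2n}$ forces a HIST in a connected graph of order $n$. For a spanning Halin subgraph of a large graph, the sharp bound is $(n+1)/2$, by a theorem of Chen and Shan~\cite{CS}. The intermediate problem was settled by Chen, Shan and Yang, whose main result is the following.

\begin{THM}[\cite{CSY}]\label{thm:CSY}
If $n$ is sufficiently large, then every 3-connected graph $G$ of order $n$ with $\delta(G)\ge(2n+3)/5$ has a spanning generalized Halin subgraph. Neither the connectivity nor the degree bound can be lowered.
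\end{THM}

The proof in~\cite{CSY}, which is the only one we know of, builds small trees and paths inside regular pairs by means of the Blow-up Lemma and links them together. Two extremal cases need further constructions. In this paper we prove Theorem~\ref{thm:CSY} by a direct argument, in the following slightly stronger form.

\begin{THM}\label{thm:main}
Let $n\ge 10^{12}$ and $m=\lceil(2n+3)/5\rceil$. Every 3-connected graph $G$ of order $n$ with $\delta(G)\ge m$ has a HIST $T$ and a cycle $C$ such that $V(C)$ is the set of leaves of $T$. Moreover, $C$ can be chosen to have at least $2m-2$ vertices.
\end{THM}

Contracting the non-leaves of $T$ to one vertex gives a wheel of order at least $2m-1$. This improves the bound $n/2$ of~\cite[Corollary~1.1]{CSY}.

\begin{COR}
Every graph satisfying the hypotheses of Theorem~\ref{thm:main} has a wheel-minor of order greater than $4n/5$.
\end{COR}

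The idea is to set aside a connected dominating set $D$ of size $O(\log n)$ and to take a longest cycle $C$ of $G-D$. The vertices outside $C$ will be the non-leaves, so we give each of them two leaves of its own on $C$. Up to errors of order $\log n$, there are at most $n-2m$ such vertices, and those outside $D$ have at least $m$ neighbors on $C$. The resulting requirement $2(n-2m)\le m$ explains the constant $2/5$. The errors matter only if $G$ has an independent set of size $n-m-O(\log n)$. Such a set is joined almost completely to the rest of the graph, and this allows an exact count.

Several ingredients come from earlier work. Chen, Shan and Yang~\cite{CSY} apply a theorem of Nash-Williams to the reduced graph of a regular partition, and match each cluster off the cycle to two clusters on it. Here $D$ makes it possible to do this in $G$ itself. Also from~\cite{CSY} are the use of three independent edges across a small cut, two for the cycle and one for the tree, and the use of the Moon--Moser theorem when $G$ is nearly bipartite. The greedy construction of a small connected dominating set is standard; Harvey and Wood~\cite[Lemmas~4 and~5]{HW}, for instance, remove such sets from dense graphs to build minors. The independent set in Claim~\ref{cla:S} is a variant of one used by Bauer, Morgana, Schmeichel and Veldman~\cite{BMSV}.

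As in~\cite{CSY}, we write \emph{SGHG} for a spanning generalized Halin subgraph. Section~2 verifies the sharpness assertion of Theorem~\ref{thm:CSY}. Section~3 states the classical results that we need and proves two lemmas. Theorem~\ref{thm:main} is proved in Section~4.

\section{The sharpness of Theorem~\ref{thm:CSY}}

The two obstructions below were observed in~\cite{CSY}. We include proofs for completeness.

\begin{PRO}\label{pro:sharp}
\textup{(a)} Every generalized Halin graph is 3-connected.

\textup{(b)} If $K_{a,n-a}$ has an SGHG, then $5a\ge 2n+3$.
\end{PRO}

\begin{proof}
(a) Let $T$ be the tree and $C$ the cycle, and let $X$ be a set of at most two vertices. If $X\subseteq V(C)$, then $T-X$ is connected. Otherwise $C-X$ is connected. In that case each non-leaf $u\notin X$ is joined to $C$ by three paths of $T$ that share only $u$, and one of them avoids $X$.

(b) Let $T\cup C$ be an SGHG, and let $A$ and $B$ be the partite sets, with $|A|=a$. The cycle has equally many vertices in $A$ and in $B$. The neighbor in $T$ of a leaf in $B$ is a non-leaf in $A$, so this common number is at most $a-1$. Hence $B$ contains at least $n-2a+1$ non-leaves. Summing the degrees in $T$ over $B$ gives $n-1\ge (n-a)+2(n-2a+1)$, which is the required inequality.
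\end{proof}

Let $n$ be large and $m=\lceil(2n+3)/5\rceil$. Two cliques of orders $\lfloor n/2\rfloor+1$ and $\lceil n/2\rceil+1$ that share two vertices form a 2-connected graph of order $n$ and minimum degree $\lfloor n/2\rfloor\ge m$. By (a), it has no SGHG. The graph $K_{m-1,n-m+1}$ is 3-connected and has minimum degree $m-1$. By (b), it has no SGHG.

\section{Notations and Lemmas}

All graphs are finite and simple. For a vertex $v$ and vertex sets $X$ and $U$, let $\deg(v,U)$ be the number of neighbors of $v$ in $U$, and let $N(X,U)$ be the set of vertices of $U$ that have a neighbor in $X$. We say that $X$ \emph{dominates} $U$ if $N(X,U)=U$. Note that this requires a neighbor in $X$ for the vertices of $X\cap U$ as well. The number of vertices of a cycle $C$ is denoted by $|C|$.

From now on $n\ge 10^{12}$, and
\[
m=\lceil(2n+3)/5\rceil,\qquad s=5\lceil\log_{3/2}n\rceil,\qquad k=5s.
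\]
We have $\log_{3/2}10^{12}<69$, and $(1+\log_{3/2}n)^3/n$ is decreasing in our range. It follows that
\[
k\ge 100\qquad\text{and}\qquad n\ge 100k^3 .
\]
These two inequalities are all that our estimates need, and we use them without further comment.

Apart from the theorems of Hall and Menger, we quote only the following two classical results.

\begin{LEM}[Nash-Williams~\cite{NW}]\label{lem:NW}
Let $H$ be a 2-connected graph with $\delta(H)\ge(|V(H)|+2)/3$. If $C$ is any longest cycle of $H$, then $V(H)\setminus V(C)$ is an independent set.
\end{LEM}

\begin{LEM}[Moon and Moser~\cite{MM}]\label{lem:MM}
Let $H$ be a bipartite graph whose partite sets both have size $p\ge2$. If every two non-adjacent vertices in different partite sets have degree sum at least $p+1$, then $H$ is hamiltonian.
\end{LEM}

The next lemma is the only place where a tree is constructed.

\begin{LEM}\label{lem:tree}
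Let $C$ be a cycle of a graph $G$, and let $S=V(G)\setminus V(C)$. Suppose that
\begin{itemize}
\item[\textup{(i)}] $|S|\ge2$ and $G[S]$ is connected;
\item[\textup{(ii)}] $S$ dominates $V(C)$;
\item[\textup{(iii)}] $|N(X,V(C))|\ge 2|X|$ for every non-empty $X\subseteq S$.
\end{itemize}
Then $G$ has an SGHG with cycle $C$.
\end{LEM}

\begin{proof}
By (iii) and Hall's theorem, applied to two copies of each vertex of $S$, we can assign to each vertex of $S$ two of its neighbors on $C$, with no vertex of $C$ assigned twice. By (ii), every remaining vertex of $C$ can be assigned to some neighbor in $S$. Add the edges given by this assignment to a spanning tree of $G[S]$. The result is a spanning tree of $G$ in which the vertices of $C$ have degree 1 and the vertices of $S$ have degree at least 3.
\end{proof}

The 3-connectivity of $G$ enters only through the following lemma.

\begin{LEM}\label{lem:dom}
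Let $G$ be a 3-connected graph of order $n$ with $\delta(G)\ge 2n/5$. Then there is a set $D$ of at most $s$ vertices such that $D$ dominates $V(G)$, $G[D]$ is connected, and $G-D$ is 2-connected.
\end{LEM}

\begin{proof}
We first find a set $F$ of at most four vertices such that
\begin{equation}\label{eq:F}
\begin{gathered}
G-F\text{ is connected, and}\\
G-D\text{ is 2-connected whenever }D\cap F=\emptyset\text{ and }|D|\le s.
\end{gathered}
\end{equation}
If $G$ is $(s+2)$-connected, take $F=\emptyset$. Otherwise let $X$ be a vertex-cut with $|X|\le s+1\le n/100$. Every vertex has at least $0.39n$ neighbors outside $X$. Hence $G-X$ has exactly two components, and their vertex sets $U_1,U_2$ have size at most $0.61n$. Any two vertices of $U_i$ therefore have at least $0.17n$ common neighbors in $U_i$. Add each vertex of $X$ to one of the sets $U_i$ in which it has at least $0.17n$ neighbors. This gives a partition $V(G)=V_1\cup V_2$ in which each $G[V_i]$ stays connected after the deletion of any $s+1$ or fewer vertices.

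By Menger's theorem, there are three independent edges between $V_1$ and $V_2$. Let $F$ consist of the ends of two of them. The third edge makes $G-F$ connected. For $D$ as in \eqref{eq:F}, the two graphs $G[V_i\setminus D]$ are 2-connected and are joined by two independent edges, so $G-D$ is 2-connected. This proves \eqref{eq:F}.

Every vertex has more than $n/3$ neighbors outside $F$. By averaging, for each non-empty $U\subseteq V(G)$, some vertex outside $F$ is adjacent to more than a third of $U$. Applying this repeatedly to the set of vertices not yet dominated, we obtain a set $D_0\subseteq V(G)\setminus F$ of size at most $\lceil\log_{3/2}n\rceil=s/5$ that dominates $V(G)$.

No shortest path in $G-F$ has seven vertices, because its first, fourth and seventh vertices would have pairwise disjoint neighborhoods in $G-F$, each of size more than $n/3$. So we can join one vertex of $D_0$ to each of the others by a path in $G-F$ with at most four internal vertices. Let $D$ be the vertex set of the union of these paths. Then $G[D]$ is connected, $|D|\le5|D_0|\le s$, and \eqref{eq:F} applies.
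\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

A graph $G$ of order $n$ with $\delta(G)\ge m$ has no independent set of size greater than $n-m$. We single out the graphs that come close to this bound.

\medskip
\noindent\textbf{Extremal Case.} $G$ has an independent set of size $n-m-k$.
\medskip

Theorem~\ref{thm:main} is the combination of the following two statements.

\begin{THM}[\textbf{Non-extremal Case}]\label{thm:non}
Let $G$ be a 3-connected graph of order $n$ with $\delta(G)\ge m$. If $G$ is not in the Extremal Case, then it has an SGHG whose cycle has at least $2m-2$ vertices.
\end{THM}

\begin{THM}[\textbf{Extremal Case}]\label{thm:ext}
Let $G$ be a graph of order $n$ with $\delta(G)\ge m$. If $G$ is in the Extremal Case, then it has an SGHG whose cycle has $2m-2$ vertices.
\end{THM}

\subsection{Proof of Theorem~\ref{thm:non}}

Take $D$ from Lemma~\ref{lem:dom}, and let $C$ be a longest cycle of $G-D$. Put $S=V(G)\setminus V(C)$ and $R=S\setminus D$. The graph $G-D$ is 2-connected and has minimum degree at least $m-s\ge(n+2)/3$. By Lemma~\ref{lem:NW}, the set $R$ is independent, and so
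\begin{equation}\label{eq:R}
\deg(v,V(C))\ge m-s\qquad\text{for every }v\in R.
\end{equation}

\begin{CLA}\label{cla:S}
$2|S|\le m-s$.
\end{CLA}

\begin{proof}
Suppose that $2|S|>m-s$. Then $|S|>s$, so there is a vertex $v\in R$. Its neighbors on $C$ divide $C$ into $q\ge m-s$ arcs. Each arc has at least two edges, since otherwise $v$ could be inserted into $C$. Let $J$ be the set of middle vertices of the arcs with exactly two edges. Then $|C|\ge 2|J|+3(q-|J|)$, that is, $|J|\ge 3q-|C|$.

We show that $J\cup R$ is independent. Orient $C$, and write $x^-$ for the predecessor of $x$. If $x,y\in J$ were adjacent, then replacing the edges $x^-x$ and $y^-y$ by the edge $xy$ and the path $x^-vy^-$ would give a longer cycle in $G-D$. Thus $J$ is independent. Next, any $y\in J$ can be replaced on $C$ by $v$, and this gives another longest cycle of $G-D$. By Lemma~\ref{lem:NW}, the set $(R\setminus\{v\})\cup\{y\}$ is independent. Also $y$ is not adjacent to $v$, because it is an internal vertex of an arc. So there are no edges between $J$ and $R$.

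Since $|C|=n-|S|$, $|R|\ge|S|-s$ and $5m\ge2n$, we obtain
\[
|J\cup R|\ \ge\ 3(m-s)-n+2|S|-s\ >\ 4m-n-5s\ \ge\ n-m-k .
\]
Hence $G$ is in the Extremal Case, a contradiction.
\end{proof}

Conditions (i) and (ii) of Lemma~\ref{lem:tree} hold because $D\subseteq S$, $G[D]$ is connected, and $D$ dominates $V(G)$. For (iii), let $X\subseteq S$ be non-empty. If $X$ meets $R$, then \eqref{eq:R} and Claim~\ref{cla:S} give
\[
|N(X,V(C))|\ge m-s\ge 2|S|\ge2|X|.
\]
If $X\subseteq D$, then any one vertex of $X$ has at least $m-|S|\ge m/2\ge 2s\ge 2|X|$ neighbors on $C$. Thus $G$ has an SGHG with cycle $C$. Finally, $|C|\ge n-(m-s)/2\ge 2m-2$, as $5m\le 2n+7$. \qed

\subsection{Proof of Theorem~\ref{thm:ext}}

Let $I$ be an independent set of size $n-m-k$, and note that $|I|\ge n/2$. Exactly $m+k$ vertices lie outside $I$, so
\begin{equation}\label{eq:I}
\text{every vertex of $I$ has at most $k$ non-neighbors outside $I$.}
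\end{equation}

\step{Step 1. Partitioning the vertices outside $I$}

Let $A$ be the set of vertices with at least $4k$ neighbors in $I$, and let $Z=V(G)\setminus(A\cup I)$. By \eqref{eq:I}, any $k+1$ vertices outside $I$ dominate $I$. But $k+1$ vertices of $Z$ would have fewer than $4k(k+1)<|I|$ neighbors in $I$ altogether. Hence $|Z|\le k$, and
\[
|A|=m+j,\qquad\text{where } 0\le j=k-|Z|\le k .
\]

\step{Step 2. Choosing the leaves in $I$}

Fix $w\in I$. For each of the at most $k$ non-neighbors of $w$ in $A$, pick one of its neighbors in $I$. Together with $w$, these vertices form a set $W\subseteq I$ of size at most $k+1$ that dominates $A$. Every vertex of $A$ has at least $3k-1\ge 2k+2$ neighbors in $I\setminus W$.

Now select any $2k+2$ vertices of $I\setminus W$. By \eqref{eq:I}, at most $k(2k+2)$ vertices of $A$ fail to be adjacent to all of them. For each such vertex, select in addition $2k+2$ of its neighbors in $I\setminus W$. In total we have selected at most $(2k+2)+k(2k+2)^2\le5k^3$ vertices. Since $5k^3\le m-1\le|I\setminus W|$, we can extend the selection to a set $L\subseteq I\setminus W$ with $|L|=m-1$. By construction,
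\begin{equation}\label{eq:L}
\deg(a,L)\ge 2k+2\qquad\text{for every }a\in A.
\end{equation}

\step{Step 3. Choosing the non-leaves in $A$}

Let $Y=Z\cup N(Z,I)\cup\{w\}$, so that $|Y|\le 4k^2+1$. A vertex outside $A$ has at most $4k$ neighbors in $I$ and at most $k$ in $Z$. A vertex outside $A\cup Y$ has no neighbors in $I\cup Z$ at all. Therefore
\begin{equation}\label{eq:A}
\deg(v,A)\ge
\begin{cases}
m-5k,&\text{if }v\in Y;\\
m,&\text{if }v\notin A\cup Y.
\end{cases}
\end{equation}
In particular, each vertex of $Y$ has at most $6k$ non-neighbors in $A$. So all but at most $6k|Y|\le25k^3$ vertices of $A$ are adjacent to every vertex of $Y$. As $|A|\ge 40k^3$, we can choose a set $D\subseteq A$ of $j+1$ such vertices. By \eqref{eq:A}, a vertex outside $A\cup Y$ has at most $j$ non-neighbors in $A$, and hence has a neighbor in $D$. Thus
\begin{equation}\label{eq:D}
D\text{ dominates }V(G)\setminus A,\quad\text{and $w$ is adjacent to every vertex of $D$.}
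\end{equation}

\step{Step 4. Forming an SGHG}

Let $A'=A\setminus D$, so that $|A'|=|L|=m-1$. In the bipartite graph formed by the edges between $A'$ and $L$, the vertices of $L$ have degree at least $m-1-k$ by \eqref{eq:I}, and those of $A'$ have degree at least $2k+2$ by \eqref{eq:L}. Lemma~\ref{lem:MM} gives a cycle $C$ with $V(C)=A'\cup L$. The set of vertices outside $C$ is $S=D\cup R$, where
\[
R=V(G)\setminus(A\cup L),\qquad W\subseteq R,\qquad |R|=n-2m-j+1 .
\]

We check the conditions of Lemma~\ref{lem:tree}. Condition (i) follows from \eqref{eq:D}, since $w\in R$. Condition (ii) holds because $D$ dominates $L$ and $W$ dominates $A'$. As $L$ and $A'$ are disjoint, (iii) will follow once we show that $|N(X,L)|\ge2|X|$ for non-empty $X\subseteq D$, and that $|N(X,A')|\ge2|X|$ for non-empty $X\subseteq R$.

The first inequality follows from \eqref{eq:L}, since $|D|\le k+1$. For the second, let $X\subseteq R$ be non-empty. If $X\subseteq Y$, then \eqref{eq:A} gives
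\[
|N(X,A')|\ge m-5k-(j+1)\ge 2|Y|\ge2|X|.
\]
Otherwise $X$ contains a vertex outside $A\cup Y$, and \eqref{eq:A} gives
\[
|N(X,A')|\ \ge\ m-(j+1)\ =\ 2|R|+(5m-2n-3)+j\ \ge\ 2|R|\ \ge\ 2|X| .
\]
This is the one place where the full strength of $5m\ge 2n+3$ is needed. By Lemma~\ref{lem:tree}, $G$ has an SGHG with cycle $C$, and $|C|=2m-2$. This completes the proof of Theorem~\ref{thm:ext}, and with it that of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{9}

\bibitem{ABHT}
M.~O. Albertson, D.~M. Berman, J.~P. Hutchinson, and C.~Thomassen.
Graphs with homeomorphically irreducible spanning trees.
\emph{J. Graph Theory}, 14:247--258, 1990.

\bibitem{BMSV}
D.~Bauer, A.~Morgana, E.~F. Schmeichel, and H.~J. Veldman.
Long cycles in graphs with large degree sums.
\emph{Discrete Math.}, 79:59--70, 1989/90.

\bibitem{CS}
G.~Chen and S.~Shan.
Dirac's condition for spanning Halin subgraphs.
arXiv:1505.06181.

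\bibitem{CSY}
G.~Chen, S.~Shan, and P.~Yang.
Minimum degree condition for spanning generalized Halin graphs.
arXiv preprint, December 2014.

\bibitem{Halin}
R.~Halin.
Studies on minimally $n$-connected graphs.
In \emph{Combinatorial Mathematics and its Applications}, pages 129--136. Academic Press, London, 1971.

\bibitem{HW}
D.~J. Harvey and D.~R. Wood.
Average degree conditions forcing a minor.
arXiv:1506.01775.

\bibitem{MM}
J.~Moon and L.~Moser.
On Hamiltonian bipartite graphs.
\emph{Israel J. Math.}, 1:163--165, 1963.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency.
In \emph{Studies in Pure Mathematics}, pages 157--183. Academic Press, London, 1971.

\end{thebibliography}

\end{document}
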